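\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\hHom}{\mathop{\mathcal{H}\mathrm{om}}\nolimits}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Conn}{Conn}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Id}{Id}

\newtheorem{LEM}{Lemma}[section]
\newtheorem{THM}[LEM]{Theorem}
\newtheorem{PROP}[LEM]{Proposition}
\newtheorem{COR}[LEM]{Corollary}
\theoremstyle{definition}
\newtheorem{DEF}[LEM]{Definition}
\newtheorem{REM}[LEM]{Remark}

\begin{document}

\title{Canonical tilting relative generators revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\colon X\to Y$ be a relatively projective birational morphism of smooth algebraic spaces whose fibers have dimension at most one. A.~Bodzenta and A.~Bondal proved that $\omega_X$ and the discrepancy sheaves of the connected intermediate contractions add up to a tilting generator of $\dD^b(X)$ over $Y$. We give a short proof of this theorem, including its versions for the null categories and for the dual objects. Both the tilting property and generation come from the vanishing of $R^1g_*g'^*\omega_{Z'}$ for any two smooth intermediate contractions $g\colon X\to Z$ and $g'\colon X\to Z'$. The lattice structure on the set of contractions, which underlies the original proof, is not needed.
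\end{abstract}

\maketitle
\tableofcontents

\section*{\textbf{Introduction}}

The subject of this note is a relatively projective birational morphism $f\colon X\to Y$ of smooth algebraic spaces whose fibers have dimension at most one. The main theorem of the paper \cite{BB18} by A.~Bodzenta and A.~Bondal attaches to $f$ a canonical tilting generator, over $Y$, of the bounded derived category $\dD^b(X)$ of coherent sheaves. Our aim is to give a short proof of that theorem.

Let us recall the statement. The contractions $g\colon X\to Z$ over $Y$ with smooth $Z$ form a poset $\Dec(f)$. Its subset $\Conn(f)$ consists of those $g$ for which the elements strictly below $g$ include a greatest one. Write $D_g$ for the discrepancy divisor of $g$ and $\omega_g=\oO_X(D_g)$ for the relative canonical sheaf. Then
\[
T_{X,f}=\omega_X\oplus\bigoplus_{c\in\Conn(f)}\omega_X|_{D_c},
\qquad
S_{X,f}=\oO_X\oplus\bigoplus_{c\in\Conn(f)}\omega_c|_{D_c}[-1]
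\]
are tilting relative generators for $\dD^b(X)$ over $Y$. Moreover, for every $g\in\Dec(f)$, the summands with $c\preceq g$ form a tilting relative generator for the kernel of $Rg_*$. These statements are \cite[Theorems 4.14, 4.17 and Corollary 4.18]{BB18}. We prove them as Theorems \ref{thm_null}, \ref{thm_main} and Corollary \ref{cor_dual}.

Relative tilting objects for morphisms with one-dimensional fibers go back to M.~Van den Bergh \cite{VdB}. His generators are vector bundles whose construction involves choices. R.~Tomonaga \cite{Tom} has recently studied the totality of such bundles over a complete local base. On rational surfaces, L.~Hille and M.~Perling \cite{HP} produced tilting bundles by universal extensions, and Bodzenta \cite{Bod} applied this method to sheaves on exceptional divisors. Also for surfaces, the torsion part of $T_{X,f}$ is identified in \cite{BB26} with the characteristic tilting object of a highest weight category. In arbitrary dimension we know of no proof of the theorem other than the original one.

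That proof first shows that $\Dec(f)$ is a distributive lattice \cite[Section 2]{BB18}. This takes V.~Danilov's local analysis of multiplicities, a disjointness theorem for the images of exceptional divisors, and a construction of unions and intersections of contractions. Extensions between two discrepancy sheaves are then computed in three cases, according to the relative position of the contractions. Generation is derived from exact sequences involving intersections and from a comparison of the posets $\Conn$ for different morphisms \cite[Section 4.2]{BB18}.

Our proof rests instead on a single vanishing (Proposition \ref{prop_vanishing}). For any two elements $g\colon X\to Z$ and $g'\colon X\to Z'$ of $\Dec(f)$, comparable or not,
\[
R^1g_*\,g'^*\omega_{Z'}=0.
\]
The reason is that the derived direct image of $g'^*\omega_{Z'}$ on $Y$ is just $\omega_Y$. The vanishing gives one formula for the extensions between any two discrepancy sheaves (Corollary \ref{cor_ext}), and so the tilting property. It also gives generation. Write $g=s\circ g_1$ with $s$ a single blow-up. Then $Rg_{1*}$ takes $\omega_X|_{D_c}$ to the discrepancy sheaf of $s$ for \emph{every} $c\preceq g$ that contracts the divisor coming from $s$ (Corollary \ref{cor_push}). So it is enough to know that some such $c$ lies in $\Conn(f)$, and any minimal one does.

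Beyond the standard properties of proper morphisms, we use Danilov's factorisation theorem and D.~Orlov's blow-up formula, both of which are also inputs of the original proof. No result proved in \cite{BB18} is assumed. A few elementary steps are shared with that paper, and we credit and reprove them where they occur. We do not revisit its applications to $t$-structures and moduli spaces.

\section{\textbf{The poset of decompositions for $f$}}

All algebraic spaces are quasi-separated and of finite type over an algebraically closed field. Birational morphisms are understood to be proper. Throughout, $f\colon X\to Y$ is a birational morphism of smooth spaces with fibers of dimension at most one, which is \emph{relatively projective}, i.e.\ admits an $f$-ample line bundle.

\subsection{Discrepancy sheaves and blow-ups}

Let $g\colon X\to Z$ be any birational morphism of smooth spaces. Pull-back of top forms embeds $L_g:=g^*\omega_Z$ into $\omega_X$. The \emph{discrepancy divisor} $D_g$ is defined by $L_g=\omega_X(-D_g)$, and the \emph{discrepancy sheaf} is $Q_g:=\omega_X|_{D_g}$. Thus we have an exact sequence
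\begin{equation}\label{eq_Q}
0\to L_g\to\omega_X\to Q_g\to 0.
\end{equation}
For a composite of two such morphisms, the chain rule reads
\begin{equation}\label{eq_chain}
D_{\varphi\circ g}=D_g+g^*D_\varphi.
\end{equation}

Let $\Irr(g)$ be the set of irreducible components of $D_g$, and put $W_g:=g(D_g)$. The support of $D_g$ is the locus where $g$ is not \'etale. By Zariski's main theorem, $g$ is an isomorphism over $Z\setminus W_g$, while the fibers over $W_g$ are connected, have positive dimension and lie in $D_g$. In particular, $W_g$ has codimension at least two.

The \emph{null category} of $g$ is $\cC_g:=\{F\in\dD^b(X)\mid Rg_*F=0\}$.

Here are the two theorems that we quote. The first is taken in the same form as in \cite{BB18}.

\begin{THM}\cite[Theorem 1]{Dan}\label{thm_Danilov}
Every relatively projective birational morphism of smooth algebraic spaces whose fibers have dimension at most one is a composite of blow-ups along smooth subspaces of codimension two.
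\end{THM}

\begin{THM}\cite[Theorem 4.3]{Orl}\label{thm_Orlov}
Let $s\colon Z_1\to Z$ be the blow-up of a smooth space along a smooth subspace $B$ of codimension two, with exceptional divisor $\zeta\colon E\to Z_1$ and projection $p\colon E\to B$. Then $Rs_*\oO_{Z_1}=\oO_Z$, and the functor $\zeta_*p^*(-)\otimes\oO_{Z_1}(E)$ is an equivalence $\dD^b(B)\to\cC_s$.
\end{THM}

A proof valid for algebraic spaces is given in \cite[Section 6]{BS}. Since $D_s=E$, the equivalence takes the line bundle $\omega_Z|_B$ to $Q_s$.

\subsection{Connected contractions}

\begin{DEF}\cite[Section 2]{BB18}
The set $\Dec(f)$ consists of the isomorphism classes of factorisations $X\xrightarrow{g}Z\xrightarrow{h}Y$ of $f$ into birational morphisms with smooth $Z$. We denote such a class by $g$, and write $g'\preceq g$ if $g$ factors through $g'$ over $Y$. An element $g\neq\Id_X$ belongs to $\Conn(f)$ if the set $\{g'\mid g'\prec g\}$ has a greatest element.
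\end{DEF}

Let $g\in\Dec(f)$. The fibers of $g$ are contained in those of $f$, and the fibers of $h$ are images of those of $f$, so all of them have dimension at most one. An $f$-ample line bundle is $g$-ample. Hence $g$ satisfies the same assumptions as $f$, and $\Conn(g)=\{c\in\Conn(f)\mid c\preceq g\}$.

If $g\neq\Id_X$, Theorem \ref{thm_Danilov} provides a factorisation
\begin{equation}\label{eq_step}
g\colon X\xrightarrow{\ g_1\ }Z_1\xrightarrow{\ s\ }Z,
\end{equation}
where $s$ is the blow-up of a smooth irreducible $B\subset W_g$ of codimension two in $Z$. Let $E\subset Z_1$ be its exceptional divisor. The morphism $g_1$ is an isomorphism over the generic point of $E$. If $\wt E\subset X$ is the strict transform of $E$, then (\ref{eq_chain}) gives
\begin{equation}\label{eq_Irr}
\Irr(g)=\Irr(g_1)\sqcup\{\wt E\}.
\end{equation}

Part (i) of the next lemma is \cite[Lemma 4.8]{BB18}, and part (ii) adapts \cite[Proposition 2.10]{BB18}.

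\begin{LEM}\label{lem_order}
Let $g\colon X\to Z$ and $g'\colon X\to Z'$ be in $\Dec(f)$, with $f=h\circ g$.
\begin{itemize}
\item[(i)] The morphism $h|_{W_g}$ is finite. Hence a coherent sheaf $G$ supported on $W_g$ has $R^1h_*G=0$, and $h_*G=0$ only if $G=0$.
\item[(ii)] We have $g'\preceq g$ if and only if $\Irr(g')\subset\Irr(g)$. Hence $\Dec(f)$ is finite.
\end{itemize}
\end{LEM}
\begin{proof}
(i) If $h$ contracted a curve $C\subset W_g$, then $g^{-1}(C)$ would have dimension two and lie in a fiber of $f$. So the proper morphism $h|_{W_g}$ has finite fibers.

(ii) Necessity follows from (\ref{eq_chain}). Assume $\Irr(g')\subset\Irr(g)$. A positive-dimensional fiber of $g'$ is connected, and lies both in $D_g$ and in a fiber of $f$. By (i), $g$ maps it to a point. Therefore the image of $X$ in $Z'\times_YZ$ is finite and birational over the normal space $Z'$. It is thus the graph of a morphism $\varphi\colon Z'\to Z$, and $g=\varphi\circ g'$. Finally, $g\mapsto\Irr(g)$ embeds $\Dec(f)$ into the set of subsets of $\Irr(f)$.
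\end{proof}

We need only one property of $\Conn(f)$. It is a weak form of \cite[Theorem 2.17]{BB18} which does not require intersections of contractions.

\begin{LEM}\label{lem_conn}
For any $g\in\Dec(f)$ and $P\in\Irr(g)$, there is $c\in\Conn(g)$ with $P\in\Irr(c)$.
\end{LEM}
\begin{proof}
Choose a minimal element among all $c\preceq g$ with $P\in\Irr(c)$. Then $\Irr(c')\subset\Irr(c)\setminus\{P\}$ for every $c'\prec c$. By (\ref{eq_Irr}) applied to $c$, some $c_1\prec c$ omits just one component, so $\Irr(c_1)=\Irr(c)\setminus\{P\}$. Lemma \ref{lem_order}(ii) shows that $c'\preceq c_1$ for every $c'\prec c$.
\end{proof}

\section{\textbf{Direct images of discrepancy sheaves}}

For a proper morphism with fibers of dimension at most one, the direct images $R^i$ of coherent sheaves vanish for $i\geq2$. Consequently, the vanishing of $R^1$ passes from a coherent sheaf to its quotients.

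\subsection{The vanishing}

We start with a standard fact, cf.\ \cite[Lemma 4.5]{BB18}.

\begin{LEM}\label{lem_rational}
For $g\colon X\to Z$ in $\Dec(f)$, we have $Rg_*\oO_X=\oO_Z$ and $Rg_*Q_g=0$. Hence the inclusion $L_g\subset\omega_X$ identifies $\omega_Z=Rg_*L_g$ with $Rg_*\omega_X$.
\end{LEM}
\begin{proof}
We use induction on $|\Irr(g)|$, starting from $g=\Id_X$. Choose a factorisation (\ref{eq_step}). By the statement for $g_1$ and Theorem \ref{thm_Orlov}, $Rg_*\oO_X=Rs_*\oO_{Z_1}=\oO_Z$. By the statement for $g_1$ and the projection formula, $Rg_{1*}$ turns the inclusion $L_g\subset\omega_X$ into $s^*\omega_Z\subset\omega_{Z_1}$. So $Rg_{1*}Q_g\simeq Q_s$, which lies in $\cC_s$.
\end{proof}

\begin{PROP}\label{prop_vanishing}
For any $g,g'\in\Dec(f)$, we have $R^1g_*L_{g'}=0$.
\end{PROP}
\begin{proof}
Lemma \ref{lem_rational} gives $Rf_*Q_{g'}=0$, hence $Rf_*L_{g'}\simeq Rf_*\omega_X\simeq\omega_Y$. The Leray spectral sequence for $f=h\circ g$ yields an exact sequence
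\[
R^1f_*L_{g'}\to h_*R^1g_*L_{g'}\to R^2h_*(g_*L_{g'}),
\]
whose outer terms are zero. As $R^1g_*L_{g'}$ is supported on $W_g$, it vanishes by Lemma \ref{lem_order}(i).
\end{proof}

The passage from $R^1f_*$ to $R^1g_*$ in this proof is known, see \cite{BB15} and \cite[Proposition 3.3]{BB18}. The point is to apply it to the sheaves $L_{g'}$.

\subsection{Two consequences}

The first will give the tilting property, and the second will give generation.

\begin{COR}\label{cor_ext}
For any $g,g'\in\Dec(f)$, we have $Rg_*R\hHom_X(Q_g,\omega_X)=0$ and
\[
Rf_*R\hHom_X(Q_g,Q_{g'})\simeq f_*\oO_{D_g}(D_g-D_{g'}).
\]
In particular, the latter complex is concentrated in degree zero.
\end{COR}
\begin{proof}
For a line bundle $L$ on $X$, resolution (\ref{eq_Q}) gives
\begin{equation}\label{eq_dual}
R\hHom_X(Q_g,L)\simeq g^*\omega_Z^{-1}\otimes L|_{D_g}[-1].
\end{equation}
For $L=\omega_X$, the right hand side is $g^*\omega_Z^{-1}\otimes Q_g[-1]$. It is killed by $Rg_*$, by Lemma \ref{lem_rational} and the projection formula. Sequence (\ref{eq_Q}) for $g'$ and formula (\ref{eq_dual}) for $L=L_{g'}$ now give
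\[
Rg_*R\hHom_X(Q_g,Q_{g'})\simeq Rg_*R\hHom_X(Q_g,L_{g'})[1]\simeq Rg_*M,
\]
where $M=g^*\omega_Z^{-1}\otimes L_{g'}|_{D_g}=\oO_{D_g}(D_g-D_{g'})$. Since $M$ is a quotient of $g^*\omega_Z^{-1}\otimes L_{g'}$, Proposition \ref{prop_vanishing} implies $R^1g_*M=0$. The sheaf $g_*M$ is supported on $W_g$, so $Rh_*g_*M=f_*M$ by Lemma \ref{lem_order}(i).
\end{proof}

\begin{COR}\label{cor_push}
In the notation of (\ref{eq_step}), let $c\preceq g$ be such that $\wt E\in\Irr(c)$. Then $Rg_{1*}Q_c\simeq Q_s$.
\end{COR}
\begin{proof}
We have $\wt E\leq D_c\leq D_g$, that is,
\[
L_g\subset L_c\subset\omega_X(-\wt E).
\]
Applying $g_{1*}$ gives three subsheaves of $g_{1*}\omega_X=\omega_{Z_1}$. The first is $s^*\omega_Z=\omega_{Z_1}(-E)$, by the projection formula. The last is contained in $\omega_{Z_1}(-E)$, because $g_1$ is an isomorphism over the generic point of $E$. Hence $g_{1*}L_c=\omega_{Z_1}(-E)$. Moreover, $R^1g_{1*}L_c=0$ by Proposition \ref{prop_vanishing}. So $Rg_{1*}$ turns the inclusion $L_c\subset\omega_X$ into $\omega_{Z_1}(-E)\subset\omega_{Z_1}$, and it remains to take cones.
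\end{proof}

\section{\textbf{Tilting relative generators}}

We use the definitions of \cite[Section 4.1]{BB18}. An object $T\in\dD^b(X)$ is \emph{tilting over $Y$} if $Rf_*R\hHom_X(T,T)$ is concentrated in degree zero. The category \emph{split generated} by an object is the smallest full triangulated subcategory that contains it and is closed under direct summands. For an \'etale morphism $U\to Y$, the subscript $U$ denotes base change. An object $T$ of $\dD^b(X)$, respectively of $\cC_g$, is a \emph{relative generator over $Y$} if $T_U$ split generates $\dD^b(X_U)$, respectively $\cC_{g_U}$, whenever $U$ is affine.

\subsection{The generator for the null category}

For $g\in\Dec(f)$, put
\[
T_g:=\bigoplus_{c\in\Conn(g)}Q_c.
\]
The sum is finite by Lemma \ref{lem_order}(ii). It lies in $\cC_g$, as $Q_c\in\cC_c\subset\cC_g$ by Lemma \ref{lem_rational}.

\begin{THM}\label{thm_null}
For every $g\in\Dec(f)$, the sheaf $T_g$ is a tilting relative generator for $\cC_g$ over $Y$.
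\end{THM}
\begin{proof}
It is tilting by Corollary \ref{cor_ext}. We prove generation by induction on $|\Irr(g)|$. For $g=\Id_X$ the null category is zero. Otherwise, choose a factorisation (\ref{eq_step}) and, by Lemma \ref{lem_conn}, an element $c\in\Conn(g)$ with $\wt E\in\Irr(c)$.

Having made these choices over $Y$, pull all spaces, morphisms and sheaves back to an affine $U$ \'etale over $Y$, and omit the subscript $U$. This base change commutes with direct images and with blow-ups. Let $\tT\subset\cC_g$ be the category split generated by $T_g$. As $T_{g_1}$ is a direct summand of $T_g$, the inductive hypothesis gives $\cC_{g_1}\subset\tT$. For any $F\in\dD^b(X)$, the cone of the counit $Lg_1^*Rg_{1*}F\to F$ lies in $\cC_{g_1}$, because $Z_1$ is smooth and $Rg_{1*}\oO_X=\oO_{Z_1}$. Therefore
\begin{equation}\label{eq_test}
F\in\tT\quad\Longleftrightarrow\quad Lg_1^*Rg_{1*}F\in\tT.
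\end{equation}
Taking $F=Q_c$ and using Corollary \ref{cor_push}, we get $Lg_1^*Q_s\in\tT$.

The single blow-up $s$ is treated as in \cite[Lemma 4.15]{BB18}. Its center $B\subset W_g$ is finite over $U$ by Lemma \ref{lem_order}(i). So $B$ is smooth and affine, and any line bundle split generates $\dD^b(B)$. By Theorem \ref{thm_Orlov}, $Q_s$ split generates $\cC_s$.

It follows that $Lg_1^*\cC_s\subset\tT$. If $F\in\cC_g$, then $Rg_{1*}F\in\cC_s$, and (\ref{eq_test}) shows that $F\in\tT$.
\end{proof}

\subsection{The generators for $\dD^b(X)$}

The remaining steps are formal and run along the lines of \cite[Section 4.3]{BB18}.

\begin{THM}\label{thm_main}
The sheaf $T_{X,f}=\omega_X\oplus T_f$ is tilting over $Y$ and is a relative generator for $\dD^b(X)$.
\end{THM}
\begin{proof}
By Corollary \ref{cor_ext}, $Rf_*R\hHom_X(T_f,T_{X,f})$ is concentrated in degree zero. So is $Rf_*R\hHom_X(\omega_X,T_{X,f})$, since $\omega_X^{-1}\otimes T_{X,f}$ is a direct sum of quotients of $\oO_X$ and $R^1f_*\oO_X=0$.

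Pull back to an affine $U$ \'etale over $Y$, and let $\tT$ be the category split generated by $T_{X,f}$. It contains $\cC_f$ by Theorem \ref{thm_null}, so (\ref{eq_test}) holds with $f$ in place of $g_1$. Taking $F=\omega_X$ gives $f^*\omega_U\in\tT$. As $\omega_U$ split generates $\dD^b(U)$, we have $Lf^*\dD^b(U)\subset\tT$. By (\ref{eq_test}) again, every $F$ lies in $\tT$.
\end{proof}

\begin{COR}\label{cor_dual}
For $g\in\Dec(f)$, put $S_g:=\bigoplus_{c\in\Conn(g)}\omega_c|_{D_c}[-1]$. Then $S_g$ is a tilting relative generator for $\cC_g$ over $Y$, and $S_{X,f}=\oO_X\oplus S_f$ is one for $\dD^b(X)$.
\end{COR}
\begin{proof}
The functor $\mathscr{D}=R\hHom_X(-,\omega_X)$ is an involutive anti-equivalence of $\dD^b(X)$. It commutes with \'etale base change and satisfies $R\hHom_X(\mathscr{D}F,\mathscr{D}F)\simeq R\hHom_X(F,F)$. By (\ref{eq_dual}), it takes $T_g$ to $S_g$ and $T_{X,f}$ to $S_{X,f}$. So it only remains to see that $\mathscr{D}(\cC_{g_U})=\cC_{g_U}$ for affine $U$. The first part of Corollary \ref{cor_ext} gives $\mathscr{D}T_g\in\cC_g$. Hence $\mathscr{D}(\cC_{g_U})\subset\cC_{g_U}$ by Theorem \ref{thm_null}, and equality holds because $\mathscr{D}$ is an involution.
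\end{proof}

\begin{REM}
The same argument shows that $\omega_X\oplus\bigoplus_{g\in\Sigma}Q_g$ is tilting over $Y$ for every subset $\Sigma\subset\Dec(f)$. It is a relative generator if $\Sigma$ contains $\Conn(f)$. It is also a relative generator if $\Sigma$ consists of the contractions $X\to X_i$ in one factorisation $X=X_m\to\dots\to X_0=Y$ into blow-ups with smooth irreducible centers: run the induction in Theorem \ref{thm_null} along this factorisation and take $c=g$ at each step.
\end{REM}

\end{document}
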